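\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\bnu}{{\boldsymbol\nu}}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\rP}{\mathrm P}
\newcommand{\rE}{\mathrm E}
\newcommand{\be}{\mathbf e}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the scaling limit\\ of critical random trees in random environment}
\author{Claude}
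\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a Bienaym\'e-Galton-Watson tree whose generations have i.i.d.\ random offspring distributions of mean one, with a positive and finite expected variance. Conchon-Kerjan, Kious and Mailler proved that, for almost every environment, this tree conditioned to have at least $n$ vertices converges after rescaling to the Brownian continuum random tree. We give a short proof. The two long steps of the original argument are replaced by a counting identity, which gives the quadratic variation of the {\L}ukasiewicz path, and by a first-moment bound, which compares this path with the height process uniformly in time. The proof also covers stationary ergodic environments, and it needs only three of the five deterministic conditions used before.
\end{abstract}

\section{Introduction}

This paper is about random trees in which the vertices of generation $k$ reproduce according to a law $\mu_k$, the laws $\mu_0,\mu_1,\ldots$ being themselves random and i.i.d. Suppose that each $\mu_k$ has mean one and that the expected variance is positive and finite. Conchon-Kerjan, Kious and Mailler~\cite{CKKM} showed that, in almost every environment, the scaling limit of a large tree is then the continuum random tree of Aldous~\cite{Aldous}. We give a much shorter proof of their theorem.

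The difficulty is that the offspring law of a vertex depends on its height, so that the {\L}ukasiewicz path is a martingale but not a random walk. One has to find its quadratic variation, and then to compare it with the height process without using time reversal. In~\cite{CKKM}, the first task is done by coarse graining. The second is done by comparing the conditioned tree with a size-biased tree, and then bounding the oscillations of the height process separately. Here each task takes at most a page.

Besides elementary probability, we use three standard tools, each stated where it is needed: the functional central limit theorem for martingales, basic facts on Brownian excursions, and the description of the Gromov-Hausdorff-Prokhorov distance by correspondences. We use no result of~\cite{CKKM} and no limit theorem for branching processes.

\subsection{The model and notation}

An \emph{environment} is a sequence $\bmu=(\mu_k)_{k\ge0}$ of probability measures on $\mathbb N=\{0,1,\ldots\}$. We write $\xi_k$ for a random variable of law $\mu_k$. The environment is \emph{strictly critical} if every $\xi_k$ has mean $1$, and we then denote the variance of $\xi_k$ by $\sigma_k^2$.

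The branching process in the varying environment $\bmu$, or \emph{$\bmu$-BPVE}, is the random rooted plane tree $\cT$ in which vertices have independent numbers of children, with law $\mu_k$ for a vertex at height $k$. We write $\rP$ and $\rE$ for probability and expectation in a fixed environment. The height of a vertex $v$ is $h(v)$, the height of the tree is $h(\cT)$, and its number of vertices is $|\cT|$. A vertex counts among its own ancestors and descendants. We let $\cT_n$ be $\cT$ conditioned on $\{|\cT|\ge n\}$, with graph distance $d_n$ and uniform probability measure $\pi_n$ on its vertices. In a random environment, the sequence $\bmu$ is first drawn from a law $\bP$, with expectation $\bE$.

Let $\be$ be a normalised Brownian excursion and set
\[
d_\be(s,s')=2\Big(\be(s)+\be(s')-2\min_{[s\wedge s',\,s\vee s']}\be\Big),\qquad s,s'\in[0,1].
\]
The \emph{continuum random tree} (CRT) $(\cT_\be,d_\be,\pi_\be)$ is the quotient of $[0,1]$ by $\{d_\be=0\}$, equipped with the image $\pi_\be$ of Lebesgue measure.

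\subsection{The main result}

\begin{theorem}[Conchon-Kerjan, Kious and Mailler]\label{th:main}
Suppose that, under $\bP$, the $\mu_k$ are i.i.d., that $\mu_0$ has mean $1$ almost surely, and that $\sigma^2:=\bE[\sigma_0^2]\in(0,\infty)$. Then, for $\bP$-almost every $\bmu$, as $n\to\infty$,
\begin{equation}\label{eq:main}
\Big(\cT_n,\frac{\sigma}{\sqrt{|\cT_n|}}\,d_n,\pi_n\Big)\overset{(d)}{\longrightarrow}(\cT_\be,d_\be,\pi_\be)
\end{equation}
for the Gromov-Hausdorff-Prokhorov topology.
\end{theorem}

The same proof works when $(\mu_k)_{k\ge0}$ is only stationary and ergodic. In fact, we prove \eqref{eq:main} for every environment that satisfies three deterministic conditions, see Theorem~\ref{th:varying}.

In \cite[Theorem~1.1]{CKKM}, the scaling factor is printed as $1/(\sigma\sqrt{|\cT_n|})$, which multiplies the limiting distances by the constant $\sigma^{-2}$. The factor in \eqref{eq:main} is the one that gives the standard CRT. It agrees with \cite[Theorem~2.3]{CKKM} and, in a constant environment, with~\cite{Aldous}.

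\section{Outline of the proof and discussion}

\subsection{The depth-first exploration of a forest}\label{sec:explo}

Let $\bmu$ be a strictly critical environment in which $\cT$ is almost surely finite. This will be the case under our assumptions, by Lemma~\ref{lem:tails}. Let $\cF=(\cT^{(p)})_{p\ge1}$ be a sequence of independent $\bmu$-BPVEs, and list its vertices as $u_0,u_1,\ldots$, tree after tree, in depth-first order from left to right. Let $L_i$ be the number of children of $u_i$, and set
\[
H_i=h(u_i),\qquad X_i=\sum_{j<i}(L_j-1),\qquad I_i=\min_{j\le i}X_j .
\]
The sequences $H$ and $X$ are the \emph{height process} and the \emph{{\L}ukasiewicz path}. The $\sigma$-algebra $\cG_i=\sigma(L_0,\ldots,L_{i-1})$ determines the position of $u_i$ in the forest, and given $\cG_i$ the variable $L_i$ has law $\mu_{H_i}$. Hence $X$ is a martingale, and the increment $L_i-1$ has conditional variance $\sigma^2_{H_i}$.

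Let $r(v)$ be the number of siblings to the right of a vertex $v$, with $r(v)=0$ for a root, and let $S(v)$ be the sum of $r(w)$ over the ancestors $w$ of $v$. The \emph{stack} $\cS_i$ consists of $u_i$ and of the right siblings of its ancestors. It has $1+S(u_i)$ elements, all of height at most $H_i$.

The children of $u_0,\ldots,u_{i-1}$ are exactly the non-root vertices of the disjoint union $\{u_0,\ldots,u_{i-1}\}\cup\cS_i$. Summing $g(h(v))$ over these vertices $v$ gives, for every function $g$ with $g(0)=0$,
\begin{equation}\label{eq:count}
\sum_{j<i}L_j\,g(H_j+1)=\sum_{j<i}g(H_j)+\sum_{v\in\cS_i}g(h(v)).
\end{equation}
For $g(k)=\ind_{\{k\ge1\}}$, this reads $X_i=S(u_i)-(p-1)$ when $u_i\in\cT^{(p)}$. Since $S$ is non-negative and vanishes at the roots, we recover the classical relations
\begin{equation}\label{eq:classical}
u_i\in\cT^{(1-I_i)}\qquad\text{and}\qquad S(u_i)=X_i-I_i .
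\end{equation}

\subsection{The three steps}

We keep the overall plan of~\cite{CKKM}. What changes is the way the first two steps are carried out.

\medskip\noindent
{\bf 1.\ The {\L}ukasiewicz path converges to a Brownian motion.}
The point is to show that $\sum_{j<n}(\sigma^2_{H_j}-\sigma^2)=o(n)$. We apply \eqref{eq:count} to the function $g$ with increments $g(k+1)-g(k)=\sigma_k^2-\sigma^2$. This writes the sum as a martingale plus a sum over the stack. Both terms are of order at most $\sqrt n\,\max|g|$, where the maximum is over the heights visited, and $\max|g|=o(\sqrt n)$ by the law of large numbers.

\medskip\noindent
{\bf 2.\ The height process is uniformly close to a multiple of $X-I$.}
On each ancestral line, mark the first vertex at which $S-\frac{\sigma^2}{2}h$ exceeds $\eps\sqrt n$ in absolute value. A weak law of large numbers shows that only $o(\sqrt n)$ vertices are marked. Each of them has probability $O(1/\sqrt n)$ of carrying a subtree in which the discrepancy changes by a further $\eps\sqrt n$. With high probability, none of them does. This controls all vertices at once, so no tightness argument is needed.

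\medskip\noindent
{\bf 3.\ From the forest to one tree.}
The first tree of $\cF$ with at least $n$ vertices has the law of $\cT_n$. It corresponds to the first long excursion of the Brownian motion above its minimum.

\subsection{Conditions on the environment and intermediate results}

Write $\lambda_k(x)=\rE[\xi_k^2\ind_{\{\xi_k>x\}}]$. We consider the following conditions on a strictly critical environment, in which $m\to\infty$.
\begin{enumerate}[label=(\Roman*)]
\item\label{I} {\bf Mean variance.} $\frac1m\sum_{k<m}\sigma_k^2\to\sigma^2$ for some $\sigma^2\in(0,\infty)$.
\item\label{II} {\bf Enough leaves.} There is $c>0$ such that $\liminf\frac1m\sum_{am\le k<bm}\mu_k(\{0\})\ge c(b-a)$ whenever $0\le a<b$.
\item\label{III} {\bf Lindeberg condition.} $\frac1m\sum_{k<m}\lambda_k(\eps m)\to0$ for every $\eps>0$.
\end{enumerate}
The first two are Conditions (I) and (II) of~\cite{CKKM}, and the third follows from their Condition (III). Their Conditions (IV) and (V) are not needed. That (V) could be removed by adapting~\cite{BFS} was already pointed out in \cite[Section~2.5]{CKKM}.

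\begin{theorem}\label{th:varying}
The convergence \eqref{eq:main} holds in every strictly critical environment that satisfies \ref{I}--\ref{III}.
\end{theorem}

The next two statements are Steps 1 and 2. Throughout, $B$ is a standard Brownian motion.

\begin{theorem}\label{th:luka}
Under \ref{I}--\ref{III}, $(X_{\lfloor nt\rfloor}/\sqrt n)_{t\ge0}$ converges in distribution to $\sigma B$ in the Skorokhod space $D([0,\infty))$.
\end{theorem}

\begin{theorem}\label{th:height}
Under \ref{I}--\ref{III}, for every $t>0$,
\[
\frac1{\sqrt n}\max_{i\le nt}\Big|X_i-I_i-\frac{\sigma^2}{2}H_i\Big|\longrightarrow0\quad\text{in probability.}
\]
\end{theorem}

\subsection{Earlier work}

The closest work is~\cite{CKKM}, which to our knowledge contains the only previous proof of Theorem~\ref{th:main}. From it we take the three-step plan, the use of the martingale central limit theorem, the idea of confining the exploration to a box with sides of order $\sqrt n$, and the variables $\zeta_k$ of Section~\ref{sec:spine}. Our Lemma~\ref{lem:average} replaces the block argument of \cite[Lemmas~4.5--4.7]{CKKM}. Our Section~\ref{sec:compare} replaces \cite[Propositions~5.2 and~5.3, Lemma~5.4]{CKKM}, together with the finer survival estimates of \cite[Lemma~3.3]{CKKM} that they use.

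The ingredients of these two replacements are familiar in other settings. Solving a Poisson equation to turn an additive functional into a martingale goes back to Gordin~\cite{Gordin}. Martingales built by summing a function of the type over the stack are used by Powell~\cite{Powell} and by Horton and Powell~\cite{HP} for spatial branching processes; for us the type is the height. The many-to-one formula is classical, see~\cite{LPP}, and the marked vertices of Step~2 form a stopping line, see~\cite{Chauvin}. Laws of large numbers along ancestral lines are used to control height processes by Marckert and Mokkadem~\cite{MM} under exponential moments, by Broutin and Marckert~\cite{BM} for prescribed degrees, and by de Raph\'elis~\cite{dR} for multitype trees. The survival bound in Lemma~\ref{lem:tails} is of a classical kind, see~\cite{Agresti,KV}, and Step~3 follows Le Gall~\cite[Section~1]{LeGall}.

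Other routes to scaling limits of inhomogeneous trees have appeared since~\cite{CKKM}. Blanc-Renaudie and Kammerer~\cite{BRK} study trees with fixed degrees and heights through coalescent processes, and deduce limits for BPVEs stopped at a given height. Foutel-Rodier~\cite{FR}, by the method of moments, and Horton and Powell~\cite{HP}, by martingales, obtain the CRT for branching processes whose mean distribution of types converges to an equilibrium. That assumption fails when the type is the generation.

\subsection{Plan}

Section~\ref{sec:basic} checks the three conditions for random environments and gives some rough bounds. Theorem~\ref{th:luka} is proved in Section~\ref{sec:luka}. Theorems~\ref{th:height}, \ref{th:varying} and~\ref{th:main} are proved in Section~\ref{sec:main}.

\section{Basic estimates}\label{sec:basic}

\subsection{Random environments satisfy the three conditions}

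\begin{lemma}\label{lem:conditions}
Under the assumptions of Theorem~\ref{th:main}, Conditions \ref{I}--\ref{III} hold $\bP$-almost surely.
\end{lemma}

\begin{proof}
Apply the strong law of large numbers to the sequences $(\sigma_k^2)_k$, $(\mu_k(\{0\}))_k$ and $(\lambda_k(R))_k$ for $R\in\mathbb N$. The first gives \ref{I}. The second gives \ref{II} with $c=\bE[\mu_0(\{0\})]$. This constant is positive, because a law on $\mathbb N$ with mean $1$ and positive variance charges $0$. The third shows that the upper limit in \ref{III} is at most $\bE[\lambda_0(R)]$ for every $R$. This tends to $0$ as $R\to\infty$ by dominated convergence, since $\lambda_0(R)\le1+\sigma_0^2$.
\end{proof}

This is the only place where the law of the environment matters. For a stationary ergodic environment, use Birkhoff's theorem in place of the law of large numbers.

\subsection{Two tail bounds}

\begin{lemma}\label{lem:tails}
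Let $\bnu$ be a strictly critical environment with $\sum_k\nu_k(\{0\})=\infty$, and let $\cT$ be a $\bnu$-BPVE. Then $\cT$ is almost surely finite and, for all integers $\ell\ge1$ and all $x>0$,
\[
\rP\big(h(\cT)\ge\ell\big)\le\frac1{1+\sum_{k<\ell}\nu_k(\{0\})},\qquad
\rP\Big(\max_{v\in\cT}S(v)\ge x\Big)\le\frac1x .
\]
\end{lemma}

\begin{proof}
For $k\le\ell$, let $q_k>0$ be the probability that a vertex at height $k$ has a descendant at height $\ell$. Then $q_\ell=1$ and $q_k=\rE[1-(1-q_{k+1})^{\xi}]$, where $\xi$ has law $\nu_k$. For $j\in\mathbb N$ and $q\in[0,1]$,
\[
1-(1-q)^j=q\sum_{i<j}(1-q)^i\le jq-(j-1)_+\,q^2 .
\]
As $\rE[\xi]=1$, we have $\rE[(\xi-1)_+]=\nu_k(\{0\})$. Hence $q_k\le q_{k+1}(1-\nu_k(\{0\})q_{k+1})$, which implies $1/q_k\ge1/q_{k+1}+\nu_k(\{0\})$. Summing over $k<\ell$ gives the first bound, and letting $\ell\to\infty$ shows that $\cT$ is finite.

Now view $\cT$ as the first tree of a forest. By \eqref{eq:classical}, the path $1+X$ equals $1+S(u_i)$ at times $i<|\cT|$, and it first hits $0$ at time $|\cT|$. Stopped at that time, it is a non-negative martingale started from $1$. The maximal inequality gives the second bound.
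\end{proof}

From now on, $\bmu$ is a fixed strictly critical environment satisfying \ref{I}--\ref{III}. By \ref{II}, Lemma~\ref{lem:tails} applies to every shifted environment $\theta^k\bmu=(\mu_{k+j})_{j\ge0}$.

\subsection{A box containing the exploration}

For integers $n,K\ge1$, set $m=\lceil\sqrt n\,\rceil$ and
\begin{align*}
\cB&=\big\{v\in\cT^{(1)}\cup\dots\cup\cT^{(Km)}:\ h(v)<K^2m\big\},\\
\cE&=\big\{u_i\in\cB\text{ and }S(u_i)<K^2m\text{ for all }i\le Kn\big\}.
\end{align*}
Each generation of each tree has mean size $1$. So, for every function $\phi\ge0$,
\begin{equation}\label{eq:mean}
\rE\Big[\sum_{v\in\cB}\phi(h(v))\Big]=Km\sum_{k<K^2m}\phi(k).
\end{equation}

\begin{lemma}\label{lem:box}
We have $\limsup_{n\to\infty}\rP(\cE^c)\le(8\sigma^2+1+1/c)/K$.
\end{lemma}

\begin{proof}
Let $Z_k$ be the number of vertices at height $k$ in the first $Km$ trees. This is a martingale with $Z_0=Km$ and $\rE[(Z_{k+1}-Z_k)^2]=Km\,\sigma_k^2$. By the maximal inequality and \ref{I},
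\[
\rP\Big(\min_{k\le2m}Z_k<\frac{Km}2\Big)\le\frac4{Km}\sum_{k<2m}\sigma_k^2\longrightarrow\frac{8\sigma^2}K .
\]
Outside this event, the first $Km$ trees have more than $Km^2\ge Kn$ vertices, so they contain $u_0,\ldots,u_{Kn}$. By Lemma~\ref{lem:tails} and \ref{II}, the probability that one of these trees has a vertex $v$ with $S(v)\ge K^2m$ or $h(v)\ge K^2m$ is at most
\[
\frac{Km}{K^2m}+\frac{Km}{1+\sum_{k<K^2m}\mu_k(\{0\})}\le\frac1K+\frac1{cK}+o(1).\qedhere
\]
\end{proof}

To prove a convergence in probability, it is therefore enough to prove it on the event $\cE$, for each fixed large $K$. Below, the symbols $o(\cdot)$ refer to $n\to\infty$ with all other parameters fixed.

\section{Proof of Theorem~\ref{th:luka}}\label{sec:luka}

We first compute the quadratic variation of $X$. Define
\begin{equation}\label{eq:g}
g(k)=\sum_{j<k}(\sigma_j^2-\sigma^2),\qquad\text{so that}\qquad\max_{k\le\ell}|g(k)|=o(\ell)\quad\text{as }\ell\to\infty,
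\end{equation}
by \ref{I}.

\begin{lemma}\label{lem:average}
For every $t>0$, $\frac1n\sum_{j<\lfloor nt\rfloor}\sigma^2_{H_j}\to\sigma^2t$ in probability.
\end{lemma}

\begin{proof}
Fix $K\ge t$, and set $i=\lfloor nt\rfloor$ and $\gamma=\max_{k\le K^2m}|g(k)|=o(m)$. Since $g(H_j+1)-g(H_j)=\sigma^2_{H_j}-\sigma^2$, the identity \eqref{eq:count} can be rewritten as
\[
\sum_{j<i}(\sigma^2_{H_j}-\sigma^2)=\sum_{v\in\cS_i}g(h(v))-\sum_{j<i}(L_j-1)\,g(H_j+1).
\]
On $\cE$, the stack $\cS_i$ has at most $K^2m$ vertices, all of height less than $K^2m$. So the first sum on the right is at most $K^2m\gamma=o(n)$ in absolute value. On $\cE$, the second sum equals
\[
M=\sum_{j<i}(L_j-1)\,g(H_j+1)\,\ind_{\{u_j\in\cB\}} .
\]
Both $H_j$ and the event $\{u_j\in\cB\}$ are $\cG_j$-measurable, so $M$ is a sum of martingale increments. By \eqref{eq:mean} and \ref{I},
\[
\rE[M^2]\le\gamma^2\,\rE\Big[\sum_{v\in\cB}\sigma^2_{h(v)}\Big]=\gamma^2Km\sum_{k<K^2m}\sigma_k^2=o(n^2).
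\]
Thus $M/n\to0$ in probability, and Lemma~\ref{lem:box} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:luka}]
We use the functional central limit theorem for martingales, see \cite[Theorem~3.2]{Helland} or \cite[Theorem~VIII.3.33]{JS}. It states that a square-integrable $(\cG_j)$-martingale $X$ with $X_0=0$ and increments $D_j=X_{j+1}-X_j$ satisfies the conclusion of Theorem~\ref{th:luka} if, for all $t,\eps>0$, in probability,
\[
\frac1n\sum_{j<\lfloor nt\rfloor}\rE[D_j^2\mid\cG_j]\to\sigma^2t
\qquad\text{and}\qquad
\frac1n\sum_{j<\lfloor nt\rfloor}\rE\big[D_j^2\ind_{\{|D_j|>\eps\sqrt n\}}\mid\cG_j\big]\to0 .
\]
Here $D_j=L_j-1$ is square-integrable because $H_j\le j$, and the first condition is Lemma~\ref{lem:average}. For the second, fix $K\ge t$. Once $\eps\sqrt n\ge1$, the $j$-th term of the sum is at most $\lambda_{H_j}(\eps m/2)$. On $\cE$, the sum is therefore at most $\sum_{v\in\cB}\lambda_{h(v)}(\eps m/2)$. By \eqref{eq:mean} and \ref{III}, this has expectation
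\[
Km\sum_{k<K^2m}\lambda_k(\eps m/2)=o(n).
\]
We conclude again with Lemma~\ref{lem:box}.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:main}

\subsection{One ancestral line}\label{sec:spine}

Let $\zeta_0,\zeta_1,\ldots$ be independent, with $\rP(\zeta_k=r)=\rP(\xi_k>r)$ for $r\in\mathbb N$. This defines a probability distribution because $\rE[\xi_k]=1$. Set $W_k=\zeta_0+\dots+\zeta_{k-1}$.

A vertex $v$ of $\cT$ with ancestors $v_0,\ldots,v_k=v$ is identified by the word $(r(v_1),\ldots,r(v_k))$. A vertex has a child with exactly $r$ right siblings if and only if it has more than $r$ children. Hence a given word $(r_0,\ldots,r_{k-1})$ occurs in $\cT$ with probability $\prod_{j<k}\rP(\xi_j>r_j)=\prod_{j<k}\rP(\zeta_j=r_j)$. Summing over words gives the many-to-one formula: for every function $F\ge0$,
\begin{equation}\label{eq:mto}
\rE\Big[\sum_{v\in\cT:\,h(v)=k}F\big(S(v_0),\ldots,S(v_k)\big)\Big]=\rE\big[F(W_0,\ldots,W_k)\big].
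\end{equation}

\begin{lemma}\label{lem:lln}
As $\ell\to\infty$, $\frac1\ell\max_{k\le\ell}\big|W_k-\frac{\sigma^2}2k\big|\to0$ in probability.
\end{lemma}

\begin{proof}
For $x>0$, we have
\[
\rE[\zeta_k]=\rE\Big[\sum_{0\le r<\xi_k}r\Big]=\frac{\sigma_k^2}2,\qquad
\rE\big[\zeta_k\ind_{\{\zeta_k>x\}}\big]=\rE\Big[\sum_{x<r<\xi_k}r\Big]\le\lambda_k(x).
\]
Fix $\delta>0$ and split each $\zeta_k$ into $\zeta_k\ind_{\{\zeta_k\le\delta\ell\}}$ and $\zeta_k\ind_{\{\zeta_k>\delta\ell\}}$. The first part has variance at most $\delta\ell\,\rE[\zeta_k]$. Doob's $L^2$ inequality for the first parts and the triangle inequality for the second parts give
\[
\rE\Big[\max_{k\le\ell}\big|W_k-\rE[W_k]\big|\Big]\le2\sqrt{\delta\ell\,\rE[W_\ell]}+2\sum_{k<\ell}\lambda_k(\delta\ell).
\]
By \ref{I} and \ref{III}, the right-hand side is $(\sigma\sqrt{2\delta}+o(1))\ell$, and $\delta$ is arbitrary. Finally, $\rE[W_k]-\frac{\sigma^2}2k=\frac12g(k)$ is controlled by \eqref{eq:g}.
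\end{proof}

\subsection{Proof of Theorem~\ref{th:height}}\label{sec:compare}

Set $\Delta(v)=S(v)-\frac{\sigma^2}2h(v)$. By \eqref{eq:classical}, we must show that $n^{-1/2}\max_{i\le nt}|\Delta(u_i)|\to0$ in probability. Fix $\eps>0$ and $K\ge t$. Call a vertex $w$ \emph{marked} if $|\Delta(w)|>\eps m$ while all its other ancestors $w'$ satisfy $|\Delta(w')|\le\eps m$. Call $w$ \emph{bad} if it is marked and has a descendant $v$ with $|\Delta(v)-\Delta(w)|>\eps m$.

\medskip\noindent
{\bf Few vertices are marked.}
Apply \eqref{eq:mto} to the indicator that $k$ is the first index $j$ with $|W_j-\frac{\sigma^2}2j|>\eps m$, and sum over $k<K^2m$. These events are disjoint, so Lemma~\ref{lem:lln} gives
\begin{equation}\label{eq:marked}
\rE\big[\#\{w\in\cB:w\text{ is marked}\}\big]=Km\;\rP\Big(\max_{k<K^2m}\Big|W_k-\frac{\sigma^2}2k\Big|>\eps m\Big)=o(m).
\end{equation}

\noindent
{\bf A marked vertex is rarely bad.}
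Let $k<K^2m$, and condition on the numbers of children of all vertices of height less than $k$. This determines the marked vertices at height $k$. The subtree rooted at such a vertex $w$ is still a $\theta^k\bmu$-BPVE, and $\Delta(v)-\Delta(w)$ is the value of $\Delta$ at $v$ computed within that subtree. Put $\alpha=\eps/\sigma^2$. If $w$ is bad, then either $S$, computed within the subtree, exceeds $\eps m$ somewhere, or the subtree has height greater than $2\alpha m$. By Lemma~\ref{lem:tails}, the conditional probability that $w$ is bad is at most
\[
\frac1{\eps m}+\frac1{1+\sum_{k\le j<k+2\alpha m}\mu_j(\{0\})} .
\]
The interval $[k,k+2\alpha m)$ contains $[p\alpha m,(p+1)\alpha m)$ for some integer $0\le p\le K^2/\alpha+1$. Applying \ref{II} to these finitely many values of $p$, we see that for large $n$ the sum above is at least $c\alpha m/2$, for all $k<K^2m$. The conditional probability is thus at most $C/m$, where $C=1/\eps+2/(c\alpha)$. Together with \eqref{eq:marked}, this shows that the expected number of bad vertices in $\cB$ tends to $0$.

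\medskip\noindent
{\bf Conclusion.}
Suppose that $\cE$ holds and that $\cB$ has no bad vertex. Let $i\le nt$ be such that $|\Delta(u_i)|>\eps m$. Then $u_i$ has a marked ancestor $w\in\cB$, and $|\Delta(u_i)-\Delta(w)|\le\eps m$. As $\Delta$ vanishes at the roots, $w$ has a parent $u_j$, with $j<i$. We have $|\Delta(u_j)|\le\eps m$ and $\Delta(w)-\Delta(u_j)=r(w)-\sigma^2/2$, where $0\le r(w)<L_j$. Therefore
\[
\max_{i\le nt}|\Delta(u_i)|\le2\eps m+\frac{\sigma^2}2+\max_{j<nt}L_j .
\]
The $L_j-1$ are the jumps of $X$, and the limit in Theorem~\ref{th:luka} is continuous, so $n^{-1/2}\max_{j<nt}L_j\to0$ in probability. Hence
\[
\limsup_{n\to\infty}\rP\Big(\max_{i\le nt}|\Delta(u_i)|>3\eps\sqrt n\Big)\le\limsup_{n\to\infty}\rP(\cE^c).
\]
Letting $K\to\infty$ and using Lemma~\ref{lem:box} proves the theorem.\qed

\subsection{Extracting a large tree}

\begin{proof}[Proof of Theorem~\ref{th:varying}]
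Write $\underline f(t)=\inf_{[0,t]}f$, and set
\[
x_n(t)=\frac{X_{\lfloor nt\rfloor}}{\sigma\sqrt n},\qquad y_n(t)=\frac{\sigma H_{\lfloor nt\rfloor}}{2\sqrt n}.
\]
By Theorems~\ref{th:luka} and~\ref{th:height}, $(x_n,y_n)$ converges in distribution to $(B,B-\underline B)$. By Skorokhod's representation theorem, we may assume that the convergence holds almost surely, uniformly on compact sets. Each $x_n$ then encodes its own copy of $\cF$.

By \eqref{eq:classical}, the trees of this forest correspond to the maximal intervals on which $\underline x_n$ is constant. Let $[a_n,b_n)$ be the first such interval of length at least $1$. It corresponds to the first tree with at least $n$ vertices. Since the trees are i.i.d., this tree has the law of $\cT_n$, and we denote it by $\cT_n$. It has $N_n=n(b_n-a_n)$ vertices.

We use the following standard facts, see \cite[Chapters~VI and~XII]{RY}. Almost surely, the maximal non-trivial intervals on which $\underline B$ is constant are the closures of the excursion intervals of $B-\underline B$ away from $0$. There is a first one, $[a,b]$, of length at least $1$. It satisfies $1<b-a<\infty$, and
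\[
\be(s)=\frac{(B-\underline B)(a+(b-a)s)}{\sqrt{b-a}},\qquad s\in[0,1],
\]
is a normalised Brownian excursion.

We claim that $(a_n,b_n)\to(a,b)$. Take $\eta\in(0,1)$ with $b-a-2\eta>1$, and let $J=[a+\eta,b-\eta]$. As $B>\underline B$ on $J$, for large $n$ we have $x_n>\underline x_n$ on $J$, so $\underline x_n$ is constant on $J$. This gives $a_n\le a+\eta$. If $a'$ is a limit point of $(a_n)$, then $\underline B$ is constant on $[a',a'+1]$, so $a'\ge a$. As $\eta$ is arbitrary, $a_n\to a$. For large $n$, the interval $[a_n,b_n)$ thus contains $a+\eta$, and by maximality it contains $J$. Hence $b_n\ge b-\eta$. Finally, $b_n>b+\eta$ cannot hold infinitely often, since $\underline B$ is not constant on $[a,b+\eta]$. This proves the claim.

For $s\in[0,1)$, let $v_n(s)$ be the vertex of depth-first index $na_n+\lfloor N_ns\rfloor$. The map $v_n$ is onto $\cT_n$ and sends Lebesgue measure to $\pi_n$. By the claim,
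\[
e_n(s):=\frac{\sigma\,h(v_n(s))}{2\sqrt{N_n}}=\frac{y_n(a_n+(b_n-a_n)s)}{\sqrt{b_n-a_n}}\longrightarrow\be(s)\quad\text{uniformly on }[0,1).
\]
If $u_i$ and $u_j$ lie in the same tree and $i\le j$, their last common ancestor has height $\min_{i\le l\le j}H_l$ or one less. Their distance is therefore within $2$ of $H_i+H_j-2\min_{i\le l\le j}H_l$. It follows that
\begin{equation}\label{eq:distortion}
\sup_{s,s'\in[0,1)}\Big|\frac{\sigma}{\sqrt{N_n}}\,d_n\big(v_n(s),v_n(s')\big)-d_\be(s,s')\Big|\le8\|e_n-\be\|_\infty+\frac{2\sigma}{\sqrt{N_n}}\longrightarrow0 .
\end{equation}

If a correspondence between two compact metric probability spaces carries a coupling of their measures, then their Gromov-Hausdorff-Prokhorov distance is at most half its distortion \cite[Section~2]{ABGM}. Let $\rho:[0,1]\to\cT_\be$ be the quotient map, so that $\rho(1)=\rho(0)$. The set $\{(v_n(s),\rho(s)):s\in[0,1)\}$ is a correspondence between $\cT_n$ and $\cT_\be$. Taking $s$ uniform gives a coupling of $\pi_n$ and $\pi_\be$ carried by this set, and its distortion for the rescaled distance is the left-hand side of \eqref{eq:distortion}. This proves \eqref{eq:main}.
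\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Combine Lemma~\ref{lem:conditions} with Theorem~\ref{th:varying}.
\end{proof}

\end{document}
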